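# Asymptotically optimal majority colourings of digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kreutzer, Oum, Seymour, van der Zypen and Wood conjectured that every digraph has a 3-colouring in which each vertex shares its colour with at most half of its out-neighbours. The best fraction known for all digraphs was 2/3. We prove the conjecture up to a lower-order term, for all digraphs and in its list form: three colours give at most $d/2+61\sqrt d$ at every vertex of out-degree $d$.

We also prove that every digraph of maximum out-degree $\Delta$ splits into $k+1$ parts, each inducing maximum out-degree at most $\Delta/k+O_k(\sqrt{\Delta\log\Delta})$. The main term is best possible, which solves the diagonal case of a problem of Alon asymptotically. The same method proves the $(2k-1)$-colour conjecture of Girão, Kittipassorn and Popielarz exactly, for every $k\ge3$, whenever the minimum out-degree is at least $Ck\log\Delta$. None of the results restricts the in-degrees.

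## 1. Introduction

Digraphs are finite and have no loops or parallel arcs. Opposite arcs are allowed. We write $d(v)$ for the out-degree of $v$, and $d_S(v)=|N^+(v)\cap S|$. Given a vertex colouring, $\operatorname{mon}(v)$ is the number of out-neighbours of $v$ that have the same colour as $v$. The colouring is an *$\alpha$-majority colouring* if $\operatorname{mon}(v)\le\alpha d(v)$ for all $v$.

The central problem of the area is the following.

**Conjecture A** (Kreutzer, Oum, Seymour, van der Zypen, Wood [13]). Every digraph has a $\frac12$-majority 3-colouring.

Anholcer, Bosek and Grytczuk [5] conjectured the same for lists of size three. Kreutzer et al. also proposed that $k+1$ colours always give a $\frac1k$-majority colouring. This fails for $k\ge3$, since a regular tournament on $2k-1$ vertices needs $2k-1$ colours. The corrected form, raised in [9] and restated in [4], is the following.

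**Conjecture B** (Girão, Kittipassorn, Popielarz). Every digraph has a $\frac1k$-majority $(2k-1)$-colouring.

Earlier, Alon [1] asked for which $(\Delta,d_1,\dots,d_m)$ every digraph of maximum out-degree $\Delta$ can be split into $m$ parts so that part $i$ induces maximum out-degree at most $d_i$. Let $f_m(\Delta)$ be the least possible common value $d_1=\dots=d_m$.

### Previous results

Four colours suffice for a $\frac12$-majority colouring [13], and so do lists of size four [5]. Lists of size three give the fraction $2/3$ [5]. More generally, lists of size $m$ give the fraction $2/m$, by Knox and Šámal [12]. Girão, Kittipassorn and Popielarz [9] independently obtained $1/k$ with $2k$ colours. In particular $f_m(\Delta)\le2\Delta/m$. To my knowledge, the constants $2/3$ and $2/m$ had not been improved, even for digraphs in which all out-degrees are equal and arbitrarily large.

Conjecture A is known in several special cases, including these:

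* The minimum out-degree is at least a suitable constant times the logarithm of the order, or of the maximum *in*-degree [13].
* The chromatic number is at most 6, the dichromatic number is at most 3, or the maximum out-degree is at most 4 (Anastos, Lamaison, Steiner and Szabó [4]).
* The digraph is a tournament of large minimum out-degree [9] or, with high probability, a binomial random digraph [3].

Ben-Ameur and Maddaloni [8] recently bounded the fractional relaxation by $523/140$, and their introduction surveys further refinements. Unbounded in-degrees defeat the direct probabilistic approach, and finding methods that allow them is the stated goal of [4].

### New results

The first theorem proves Conjectures A and B, and their list versions, up to a square-root error. It assumes nothing about the digraph.

**Theorem 1.** Let $k\ge2$, and give each vertex of a digraph a list of $2k-1$ colours. There is a colouring from these lists such that every vertex $v$ satisfies
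$$\operatorname{mon}(v)\le \frac{d(v)}k+61\sqrt{d(v)}.$$

In particular, every digraph of minimum out-degree at least $(61/\varepsilon)^2$ has a $(\frac12+\varepsilon)$-majority colouring from any lists of size three.

The second theorem shows that the original proposal of $k+1$ colours is asymptotically correct when the out-degrees are large compared with the logarithm of the maximum out-degree.

**Theorem 2.** Let $k,\Delta\ge2$. Every digraph with all out-degrees at most $\Delta$ has a $(k+1)$-colouring such that every vertex $v$ satisfies
$$\operatorname{mon}(v)\le\frac{d(v)}k+9\sqrt{d(v)\ln(2\Delta)}+15k\ln(2\Delta).$$

The method of Theorem 2 also gives exact results.

**Theorem 3.** Let $k\ge3$ and $\Delta\ge2$, and let $D$ be a digraph with all out-degrees between $\delta$ and $\Delta$.

1. If $\delta\ge4200\,k\ln(2\Delta)$, then $D$ has a $\frac1k$-majority $(2k-1)$-colouring.
2. If $\delta\ge100\,k^2(k+1)^2\ln(2\Delta)$, then $D$ has a $\frac1k$-majority $(k+2)$-colouring.

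Thus, for every $k\ge3$, Conjecture B holds for all out-regular digraphs of degree at least $Ck\log k$, where $C$ is an absolute constant.

The matching lower bound combines two known constructions.

**Proposition 4.** For all $k,r\ge1$ there is a digraph with all out-degrees equal to $kr$ in which every $(k+1)$-colouring has a vertex with $\operatorname{mon}(v)\ge r$.

So the main term in Theorem 2 is optimal for every $k$, and the main term in Theorem 1 is optimal for three colours, however large the out-degrees are. This determines Alon's function asymptotically.

**Corollary 5.** For every fixed $m\ge3$,
$$\left\lfloor\frac{\Delta}{m-1}\right\rfloor\le f_m(\Delta)\le\frac{\Delta}{m-1}+O_m\big(\sqrt{\Delta\log\Delta}\big).$$
Moreover, $f_3(\Delta)\le\Delta/2+61\sqrt\Delta$.

We do not prove Conjecture A itself. Theorem 1 has an error term, and it improves on the earlier bound only at vertices of large out-degree.

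### The idea

The bound $2/m$ is proved by weighting the vertices with a Perron–Frobenius eigenvector and minimising the total weight of monochromatic arcs [9, 12]. We use similar weights to sort the vertices into levels. A vertex may have arbitrarily many in-neighbours, but the in-neighbours on its own level or above are sparse enough for rounding arguments to work.

For Theorem 1 we colour the levels from the top down. Each vertex protects itself against its higher out-neighbours by discarding $k-1$ colours. The remaining choices are balanced so as to protect the vertices on the same or a higher level.

For Theorems 2 and 3 we show that deleting every $q$-th level leaves a digraph in which every vertex set contains an approximate kernel. Different colours skip different levels, so each vertex loses only a few colours.

## 2. Tools

We use the recent solution of the Komlós conjecture.

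**Komlós bound** (Guo, Fang, Lu [10, Theorem 1.1]). Let $K=3\sqrt{2\pi}$. If $u_1,\dots,u_n\in\mathbb R^N$ satisfy $\|u_i\|_2\le1$, then there are signs $\sigma_i\in\{-1,1\}$ with $\|\sum_i\sigma_iu_i\|_\infty\le K$.

Karingula and Lovett [11] give an elementary proof with the constant 36. We need this bound only for the size of the error in Theorem 1. Section 3.3 obtains the main term from classical tools alone.

We also use Brouwer's fixed point theorem and the following standard facts (see, for example, [2]).

**Concentration.** Let $X$ be a sum of $n$ independent $\{0,1\}$-valued variables, some of which may be constant. For $z\ge0$, Hoeffding's inequality gives $\Pr(X\ge\mathbb EX+z)\le e^{-2z^2/n}$. For $b>0$ and $0<\varepsilon\le1$, Chernoff's inequalities give
$$\begin{aligned}
\Pr(X\ge(1+\varepsilon)b)&\le e^{-\varepsilon^2b/3}&&\text{if }\mathbb EX\le b,\\
\Pr(X\le(1-\varepsilon)b)&\le e^{-\varepsilon^2b/2}&&\text{if }\mathbb EX\ge b.
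\end{aligned}$$

**Local Lemma.** Consider finitely many events $A_i$, each determined by a subset of a family of independent variables. Write $i\sim j$ if $i\ne j$ and the two subsets meet. With positive probability no event occurs, provided that one of the following holds.

* There are $z_i\in[0,1)$ with $\Pr(A_i)\le z_i\prod_{j\sim i}(1-z_j)$ for all $i$.
* Each event has probability at most $p$ and has at most $N$ neighbours, and $ep(N+1)\le1$.

The weights come from the next lemma.

**Lemma 6.** Let $\theta_v\ge\max\{1,d(v)\}$ for each vertex $v$ of a digraph. There are weights $\pi_v\ge1$ such that, for every vertex $w$,
$$\sum_{v:\,v\to w}\frac{\pi_v}{\theta_v}<2\pi_w.$$

*Proof.* Put $P_{vw}=1/\theta_v$ if $v\to w$, and $P_{vw}=0$ otherwise. The row sums of $P$ are at most one, so the series $\pi=\sum_{t\ge0}2^{-t}\mathbf 1P^t$ converges, where $\mathbf1$ is the all-ones row vector. It satisfies $\pi=\mathbf 1+\frac12\pi P$, which gives both assertions. ∎

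## 3. Proof of Theorem 1

### 3.1 A rounding lemma

The proof below uses the binary rounding method of Lovász, Spencer and Vesztergombi [14].

**Lemma 7.** Let $W$ and $\Gamma$ be finite sets, and let $p_w$ be a probability distribution on $\Gamma$ for each $w\in W$. Let $(S_a)_{a\in I}$ be a finite family of subsets of $W$. Suppose the numbers $s_a>0$ satisfy
$$\sum_{a:\,w\in S_a}s_a^{-2}\le1\qquad\text{for every }w\in W.$$
Then there is a map $c:W\to\Gamma$ with $p_w(c(w))>0$ for all $w$, such that for all $a\in I$ and $i\in\Gamma$,
$$\Big|\,|S_a\cap c^{-1}(i)|-\sum_{w\in S_a}p_w(i)\Big|\le\sqrt2\,Ks_a.$$

*Proof.* First suppose that every $p_w(i)$ is a multiple of $2^{-t}$, where $t\ge1$. For each $w$, the integers $2^tp_w(i)$ have an even sum, so an even number of them are odd. Pair up the colours for which they are odd.

For each such pair $(i,i')$ at $w$, define a vector in $\mathbb R^{I\times\Gamma}$ as follows. For every $a$ with $w\in S_a$, its $(a,i)$-coordinate is $1/s_a$ and its $(a,i')$-coordinate is $-1/s_a$. All other coordinates are zero. These vectors have Euclidean norm at most $\sqrt2$. By the Komlós bound, they have a signed sum of maximum norm at most $\sqrt2K$.

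If the pair $(i,i')$ at $w$ receives the sign $\sigma$, add $\sigma2^{-t}$ to $p_w(i)$ and subtract it from $p_w(i')$. Each $p_w$ remains a probability distribution, and zero entries remain zero. All entries are now multiples of $2^{-(t-1)}$. Each sum $\sum_{w\in S_a}p_w(i)$ has changed by at most $2^{-t}\sqrt2Ks_a$.

Repeat until all entries are integers. Each $p_w$ is then concentrated on one colour, which we call $c(w)$. The total change in each sum is at most $\sqrt2Ks_a\sum_{t\ge1}2^{-t}=\sqrt2Ks_a$.

In general, approximate the $p_w$ by dyadic distributions with the same supports. There are finitely many maps $c$, so one of them works for arbitrarily good approximations. This map satisfies the lemma. ∎

### 3.2 The colouring

Let $L(v)$ be the list of $v$. Apply Lemma 6 with $\theta_v=\max\{1,d(v)\}$, and put
$$h(v)=\lfloor\log_4\pi_v\rfloor,\qquad V_j=\{v:h(v)=j\}.$$
Let $U_v$ be the set of out-neighbours $w$ of $v$ with $h(w)>h(v)$. For $d(v)\ge1$ and $j\le h(v)$, put
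$$S_{v,j}=N^+(v)\cap V_j,\qquad s_{v,j}=2^{\,j-h(v)}\sqrt{8d(v)}.$$
The set $U_v$ and the sets $S_{v,j}$ partition $N^+(v)$. For every $w\in V_j$, Lemma 6 gives
$$\sum_{\substack{v:\,v\to w\\ h(v)\ge j}}s_{v,j}^{-2}
\le\frac1{8\cdot4^j}\sum_{v:\,v\to w}\frac{\pi_v}{d(v)}
<\frac{2\pi_w}{8\cdot4^j}<1.\tag{1}$$

We colour the levels $V_j$ in decreasing order of $j$. Suppose all levels above $V_j$ are coloured, and let $w\in V_j$. The set $U_w$ is already coloured, and at most $k-1$ colours occur on more than $|U_w|/k$ of its vertices. Choose $k$ colours of $L(w)$ that each occur on at most $|U_w|/k$ vertices of $U_w$. Let $p_w$ be uniform on these $k$ colours.

By (1), Lemma 7 applies to $W=V_j$, with the sets $S_{v,j}$ and numbers $s_{v,j}$ indexed by all $v$ with $d(v)\ge1$ and $h(v)\ge j$. Colour $V_j$ by the resulting map. Since $p_w(i)\le1/k$ for all $w$ and $i$, *every* colour occurs on at most
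$$\frac{|S_{v,j}|}k+4K\,2^{\,j-h(v)}\sqrt{d(v)}\tag{2}$$
vertices of $S_{v,j}$.

Now consider a vertex $v$ in the finished colouring. We may assume $d(v)\ge1$. The colour of $v$ lies in the support of $p_v$, so it belongs to $L(v)$ and occurs on at most $|U_v|/k$ vertices of $U_v$. Summing (2) over $j\le h(v)$ gives
$$\operatorname{mon}(v)\le\frac{d(v)}k+4K\sqrt{d(v)}\sum_{t\ge0}2^{-t}=\frac{d(v)}k+8K\sqrt{d(v)}.$$
Since $8K=24\sqrt{2\pi}<61$, Theorem 1 follows. ∎

### 3.3 The main term without the Komlós bound

Fix $0<\varepsilon\le1$. We show that the Local Lemma can replace Lemma 7, at the price of the weaker bound
$$\operatorname{mon}(v)\le\Big(\frac1k+\varepsilon\Big)d(v)+O_{k,\varepsilon}\big(\log^2(2d(v))\big)\qquad(d(v)\ge1).\tag{3}$$

At level $j$, colour each $w\in V_j$ independently according to $p_w$. Consider $v$ with $h(v)\ge j$ and $S=S_{v,j}\ne\emptyset$. Write $s=s_{v,j}$, and note that $s\ge1$ by (1). Let $A_v$ be the event that some colour of $L(v)$ occurs on at least
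$$(1/k+\varepsilon)|S|+\varepsilon^{-1}\ln(2ks/\varepsilon)$$
vertices of $S$. Put $z_v=\varepsilon^2/(2s^2)\le\frac12$. Hoeffding's inequality gives
$$\Pr(A_v)\le2k\,e^{-2\varepsilon^2|S|}\Big(\frac{\varepsilon}{2ks}\Big)^4\le z_v\,e^{-\varepsilon^2|S|}.$$
By (1), $\sum_{u\sim v}z_u\le\varepsilon^2|S|/2$. Since $1-z\ge e^{-2z}$ on $[0,\frac12]$, we get $\prod_{u\sim v}(1-z_u)\ge e^{-\varepsilon^2|S|}$. So the Local Lemma gives a colouring of $V_j$ that avoids all the events $A_v$.

For a fixed $v$, the inequality $s_{v,j}\ge1$ holds for only $O(\log(2d(v)))$ values of $j\le h(v)$, and always $s_{v,j}\le\sqrt{8d(v)}$. Summing over these levels proves (3).

## 4. Approximate kernels, and Theorems 2 and 3

Ideally, a colour class $S$ would behave like a kernel. Its members would have at most $y$ out-neighbours in $S$, and all other vertices would have more than $y$. Such a set need not exist. The next lemma shows that an approximate one exists once any one class of a fixed partition is removed.

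**Lemma 8.** Let $q,\Delta\ge2$ be integers, and put $\Lambda=3(q+2)\ln(2\Delta)$. Every digraph with vertex set $V$ and all out-degrees at most $\Delta$ has a partition $V=C_0\cup\dots\cup C_{q-1}$, with empty classes allowed, that has the following property.

For every $r$, every $W\subseteq V\setminus C_r$ and all reals $y_v\ge0$ $(v\in W)$, there is a set $S\subseteq W$ with
$$\begin{aligned}
d_S(v)&<y_v+3\sqrt{\Lambda y_v}+2\Lambda&&\text{for }v\in S,\\
d_S(v)&>y_v&&\text{for }v\in W\setminus S.
\end{aligned}$$

*Proof.* **Step 1: the partition.** Put $Q=2\Delta$. Lemma 6 with $\theta_v=\Delta$ gives weights satisfying
$$\sum_{v:\,v\to w}\pi_v<Q\pi_w\qquad\text{for every }w.\tag{4}$$
Let $h(v)=\lfloor\log_Q\pi_v\rfloor$ and $C_r=\{v:h(v)\equiv r\pmod q\}$.

Fix $r$, $W$ and the numbers $y_v$. The set $W$ is partitioned into the *bands*
$$B_t=\{v\in W:\ r+tq<h(v)<r+(t+1)q\},\qquad t\in\mathbb Z.$$
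They have two properties.

(a) There is no arc from $B_t$ to $B_{t'}$ with $t'<t$. Indeed, an arc $v\to w$ has $\pi_v<Q\pi_w$ by (4), so $h(w)\ge h(v)-1$. An arc to a lower band would decrease $h$ by at least two.

(b) Every $w\in B_t$ has fewer than $Q^q$ in-neighbours in $B_t$. Indeed, a band spans $q-1$ levels, so every $v\in B_t$ has $\pi_v>\pi_w/Q^{q-1}$. Now apply (4).

We choose $S$ band by band, in decreasing order of $t$. By (a), later choices do not change $d_S(v)$ for any vertex $v$ in a band already treated.

**Step 2: a fractional solution in one band.** Let $B$ be the current band. For $v\in B$, let $a_v$ be the number of its out-neighbours already put into $S$, and set
$$b_v=\big(\sqrt{y_v}+\sqrt\Lambda\big)^2.$$
For $p\in[0,1]^B$ define
$$x_v(p)=a_v+\sum_{w\in N^+(v)\cap B}p_w.$$
The map $F:[0,1]^B\to[0,1]^B$ given by
$$F(p)_v=\min\big\{1,\max\{0,\ p_v+b_v-x_v(p)\}\big\}$$
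is continuous, so it has a fixed point $p$ by Brouwer's theorem. At a fixed point, $x_v(p)>b_v$ forces $p_v=0$, and $x_v(p)<b_v$ forces $p_v=1$. Hence
$$p_v>0\ \Rightarrow\ x_v(p)\le b_v,\qquad\qquad p_v<1\ \Rightarrow\ x_v(p)\ge b_v.\tag{5}$$

**Step 3: rounding.** Put each $w\in B$ into $S$ independently with probability $p_w$. For $v\in B$, the resulting value $X_v=d_S(v)$ is a sum of independent $\{0,1\}$-valued variables, with mean $x_v(p)$. Let $\varepsilon_v=\sqrt{\Lambda/b_v}\in(0,1]$. Let $A_v$ be the event that

* $p_v>0$ and $X_v\ge(1+\varepsilon_v)b_v$, or
* $p_v<1$ and $X_v\le(1-\varepsilon_v)b_v$.

By (5) and Chernoff's inequalities,
$$\Pr(A_v)\le2e^{-\Lambda/3}=2Q^{-q-2}.$$
The event $A_v$ is determined by the choices at the at most $\Delta$ vertices of $N^+(v)\cap B$. By (b), it shares a variable with fewer than $\Delta Q^q$ other events. Since
$$e\cdot2Q^{-q-2}\cdot\Delta Q^q=e/Q<1,$$
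the Local Lemma gives an outcome of positive probability in which no $A_v$ occurs. Fix this outcome.

If $v\in B\cap S$, then $p_v>0$, and therefore
$$d_S(v)<(1+\varepsilon_v)b_v=\big(\sqrt{y_v}+\sqrt\Lambda\big)\big(\sqrt{y_v}+2\sqrt\Lambda\big)=y_v+3\sqrt{\Lambda y_v}+2\Lambda.$$
If $v\in B\setminus S$, then $p_v<1$, and therefore
$$d_S(v)>(1-\varepsilon_v)b_v=\big(\sqrt{y_v}+\sqrt\Lambda\big)\sqrt{y_v}\ge y_v.$$
So the required inequalities hold on every band. ∎

**Proposition 9.** Let $m,q,\Delta\ge2$ be integers, and put
$$\ell=m-\lceil m/q\rceil,\qquad\Lambda=3(q+2)\ln(2\Delta).$$
Every digraph with all out-degrees at most $\Delta$ has an $m$-colouring such that every vertex satisfies
$$\operatorname{mon}(v)<\frac{d(v)}\ell+3\sqrt{\frac{\Lambda d(v)}\ell}+2\Lambda.$$

*Proof.* Note that $\ell\ge1$. Take the partition from Lemma 8. For $i=1,\dots,m$ in turn, let $W_i$ be the set of still uncoloured vertices outside $C_{i\bmod q}$. Apply Lemma 8 to $W_i$ with $y_v=d(v)/\ell$, and give colour $i$ to the resulting set $S_i$. Every coloured vertex satisfies the required bound.

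Suppose that a vertex $v$ is never coloured. It lies in $C_{i\bmod q}$ for at most $\lceil m/q\rceil$ values of $i$. So it lies in $W_i\setminus S_i$ for at least $\ell$ values of $i$, and for each of them $d_{S_i}(v)>d(v)/\ell$. The sets $S_i$ are disjoint, so $v$ has more than $d(v)$ out-neighbours, a contradiction. ∎

**Proof of Theorem 2.** Apply Proposition 9 with $m=q=k+1$. Then $\ell=k$ and $\Lambda=3(k+3)\ln(2\Delta)$. For $k\ge2$ we have $\Lambda\le7.5\,k\ln(2\Delta)$. Since $3\sqrt{7.5}<9$, the stated bound follows. ∎

**Proof of Theorem 3.** For part 1, apply Proposition 9 with $m=2k-1$ and $q=5$. Then $\Lambda=21\ln(2\Delta)$ and
$$\ell=\lfloor4(2k-1)/5\rfloor\ge5k/4.$$
Indeed, $\ell=4$ for $k=3$, $\ell=5$ for $k=4$, and $\ell\ge(8k-8)/5\ge5k/4$ for $k\ge5$.

Fix $v$ and put $\rho=d(v)/k$. Then $d(v)/\ell\le0.8\rho$, and the hypothesis gives $\Lambda\le\rho/200$. Hence
$$\operatorname{mon}(v)<\big(0.8+3\sqrt{0.004}+0.01\big)\rho<\rho,$$
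because $3\sqrt{0.004}<0.19$.

For part 2, apply Theorem 2 with $k+1$ in place of $k$. Put $M=k(k+1)$. The hypothesis gives $\ln(2\Delta)\le d(v)/(100M^2)$, so
$$\operatorname{mon}(v)\le\frac{d(v)}{k+1}+\Big(0.9+\frac{0.15}k\Big)\frac{d(v)}M\le\frac{d(v)}{k+1}+\frac{d(v)}M=\frac{d(v)}k.\qquad∎$$

## 5. The lower bound

The case $k=1$ of Proposition 4 is Thomassen's construction of digraphs with large out-degree and no even directed cycle [15]. The induction on $k$ uses a pigeonhole construction from [13]. A related example appears in [7, Section 7]. We give the whole argument for completeness.

**Proof of Proposition 4.** We first construct digraphs $T_r$ with all out-degrees equal to $r$, such that every 2-colouring has a vertex with $\operatorname{mon}(v)=r$. Let $T_1$ be a directed triangle.

To obtain $T_{r+1}$, do the following for each vertex $v$ of $T_r$. Add a new vertex $v'$ and a set $Y_v$ of $r+1$ further new vertices. Add the arc $v\to v'$, all arcs from $v'$ to $Y_v$, and all arcs from $Y_v$ to $\{v\}\cup N^+_{T_r}(v)$. Every out-degree is now $r+1$.

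In a 2-colouring of $T_{r+1}$, induction gives a vertex $v$ of $T_r$ for which $\{v\}\cup N^+_{T_r}(v)$ is monochromatic, say red. There are three cases.

* If some $y\in Y_v$ is red, then $\operatorname{mon}(y)=r+1$.
* If $v'$ is red, then $\operatorname{mon}(v)=r+1$.
* Otherwise $\{v'\}\cup Y_v$ is blue, and $\operatorname{mon}(v')=r+1$.

This proves the case $k=1$. Now fix $r$, let $k\ge2$, and let $G_{k-1}$ be a digraph that works for $k-1$. Take a cyclically ordered set $A$ of $(k+1)r$ vertices, and send arcs from each vertex to the next $kr$. For every $r$-element set $R\subseteq A$, add a disjoint copy $G_R$ of $G_{k-1}$, together with all arcs from $G_R$ to $R$. Every out-degree in the resulting digraph $G_k$ is $kr$.

In any $(k+1)$-colouring of $G_k$, some $r$-element set $R\subseteq A$ is monochromatic. If its colour occurs at a vertex $v$ of $G_R$, then $\operatorname{mon}(v)\ge r$. Otherwise $G_R$ uses at most $k$ colours, and it contains the required vertex by induction. ∎

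**Proof of Corollary 5.** For the lower bound we may assume $\Delta\ge m-1$. Apply Proposition 4 with $k=m-1$ and $r=\lfloor\Delta/(m-1)\rfloor$. Adding a disjoint out-star makes the maximum out-degree exactly $\Delta$. The upper bounds follow from Theorem 2 with $k=m-1$ and from Theorem 1 with $k=2$. ∎

## 6. What remains open

Conjecture A asks for the removal of the error term in Theorem 1 when there are three colours. By Proposition 4, large out-degrees give no room to spare: the value $d(v)/2$ can be forced at every even degree.

A second question is whether the dependence on $\Delta$ in Theorem 2 is needed. Does every digraph have a $(k+1)$-colouring with $\operatorname{mon}(v)\le d(v)/k+o(d(v))$ for all $v$? Theorem 1 answers this for $k=2$. A positive answer for all $k$ would give Conjecture B for every $k\ge3$ and every digraph of sufficiently large minimum out-degree.

## References

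1. N. Alon, Splitting digraphs, *Combin. Probab. Comput.* 15 (2006), 933–937.
2. N. Alon and J. H. Spencer, *The Probabilistic Method*, 4th ed., Wiley, 2016.
3. M. Anastos, O. Cooley, M. Kang and M. Kwan, Partitioning problems via random processes, arXiv:2307.06453.
4. M. Anastos, A. Lamaison, R. Steiner and T. Szabó, Majority colorings of sparse digraphs, *Electron. J. Combin.* 28(2) (2021), P2.31.
5. M. Anholcer, B. Bosek and J. Grytczuk, Majority choosability of digraphs, *Electron. J. Combin.* 24(3) (2017), P3.57.
6. B. S. Baker, Approximation algorithms for NP-complete problems on planar graphs, *J. ACM* 41 (1994), 153–180. (The source of the idea of deleting every $q$-th level, used in Lemma 8.)
7. J. Bang-Jensen, F. Havet, M. Kriesell and A. Yeo, Low chromatic spanning sub(di)graphs with prescribed degree or connectivity properties, arXiv:2008.05272.
8. W. Ben-Ameur and A. Maddaloni, Fractional majority coloring of digraphs: bounds and inapproximability, arXiv:2610.11997.
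9. A. Girão, T. Kittipassorn and K. Popielarz, Generalised majority colourings of digraphs, arXiv:1701.03780.
10. S. Guo, E. X. Fang and J. Lu, Vector balancing via directional total variation, arXiv:2609.11189.
11. S. R. Karingula and S. Lovett, An elementary proof of the Komlós conjecture, arXiv:2609.20979.
12. F. Knox and R. Šámal, Linear bound for majority colourings of digraphs, arXiv:1701.05715.
13. S. Kreutzer, S. Oum, P. Seymour, D. van der Zypen and D. R. Wood, Majority colourings of digraphs, *Electron. J. Combin.* 24(2) (2017), P2.25; arXiv:1608.03040.
14. L. Lovász, J. Spencer and K. Vesztergombi, Discrepancy of set-systems and matrices, *European J. Combin.* 7 (1986), 151–160.
15. C. Thomassen, Even cycles in directed graphs, *European J. Combin.* 6 (1985), 85–89.
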